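\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\T}{^{\mathsf T}}

\title{The homogeneous branching program complexity\\ of the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a smallest homogeneous algebraic branching program for the coefficients of the characteristic polynomial of an \(n\times n\) matrix has \(n^3/3+O(n^2)\) vertices, over every field. Thus the cubic size of the Mahajan--Vinay programs is necessary, and the leading constant in Ikenmeyer's recent improvement is optimal. The same holds for the first \(d\) coefficients, uniformly in \(d\). The lower bound extends to unlayered programs with affine labels under a restriction on formal degrees, and over a finite field it requires only that the program return the correct values. It rests on a dimension bound for matrix spaces on which a single coefficient vanishes. For the determinant alone we construct a homogeneous program with \(5n^3/24+O(n^2)\) vertices over every commutative ring, improving the bound \((n^3-n)/3\). In this model the determinant is therefore strictly cheaper than the characteristic polynomial. Its exact order of growth remains open.
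\end{abstract}

\section{Introduction}\label{sec:intro}
Let \(X=(x_{ij})\) be the generic \(n\times n\) matrix over a field \(\F\), and write
\[
 \det(I+tX)=1+c_1(X)t+\dots+c_n(X)t^n .
\]
So \(c_k\) is the sum of the principal \(k\)-minors. These polynomials have long been known to admit algebraic branching programs with \(O(n^3)\) vertices. Is the cubic size necessary?

An \emph{algebraic branching program} is a finite acyclic directed graph with a single source, whose edges are labelled by nonzero polynomials of degree at most one. A vertex \(v\) computes the sum \(f_v\), over all paths from the source to \(v\), of the product of the labels on the path. Some vertices without outgoing edges are designated as \emph{outputs}. The vertices other than the source and the outputs are \emph{inner}, and their number is the \emph{size}. The \emph{formal degree} \(e(v)\) is the largest number of nonconstant labels on a path from the source to \(v\). Clearly \(\deg f_v\le e(v)\).

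A program is \emph{homogeneous} if its labels are linear forms and its vertices lie in layers \(0,1,2,\dots\), with the source in layer zero and every edge joining one layer to the next. The formal degree of a vertex is then the number of its layer. For \(2\le k,d\le n\), put
\begin{equation}\label{eq:sigma}
 \sigma_k=\binom{n+1}{2}-\binom k2,\qquad
 U(n,d)=\sum_{k=2}^d\sigma_k=(d-1)\binom{n+1}2-\binom{d+1}3 .
\end{equation}
In particular \(U(n,n)=(n^3-n)/3\).

\begin{theorem}[The characteristic polynomial]\label{thm:main}
Let \(\F\) be any field, let \(2\le d\le n\), and let \(\Delta\ge0\) be an integer. Suppose that a program has outputs \(o_1,\dots,o_d\) with
\[
 e(o_k)\le k+\Delta
 \qquad\text{and}\qquad
 f_{o_k}(A)=c_k(A)\quad\text{for all }A\in\M_n(\F).
\]
Then its size is at least \((1-5/n)\,U(n,d)/(\Delta+1)\).

The least size of a homogeneous program for \(c_1,\dots,c_d\) lies between \((1-5/n)\,U(n,d)\) and \(U(n,d)\). For \(d=n\) it is \(n^3/3+O(n^2)\).
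\end{theorem}

Berkowitz expressed the coefficients \(c_k\) by an iterated matrix product without divisions \cite{Berkowitz}. Mahajan and Vinay gave a combinatorial construction of programs with \(O(n^3)\) vertices \cite{MV}. Ikenmeyer recently reduced the size for the coefficients by a factor of three, using their gradients \cite{Ikenmeyer}. The upper bound in Theorem~\ref{thm:main} is his, and our contribution is the matching lower bound.

The usual method for lower bounds in terms of formal degree is due to Kumar \cite{Kumar}, and was extended to unrestricted programs by Chatterjee, Kumar, She and Volk \cite{CKSV}. It bounds each layer below by half the codimension of the singular locus of the output. The form \(c_k\) is singular wherever \(X^{k-1}=0\), a locus of codimension \(O(n^2/k)\). Even when applied to all coefficients, this method therefore gives no more than \(O(n^2\log n)\).

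We use linear subspaces in place of singular loci. An output vanishes on the common kernel of the labels entering it. Gesmundo, Ghosal, Ikenmeyer and Lysikov used this connection with slice rank to bound the first and last layers of a program \cite{GGIL}. For the characteristic polynomial, every layer is the last inner layer for one of the coefficients. The lower bound thus reduces to the following statement about matrix spaces.

\begin{theorem}[Spaces with one vanishing coefficient]\label{thm:space}
Let \(2\le k\le n\), and let \(S\) be a linear subspace of \(\M_n(\F)\).
\begin{enumerate}
\item[\textup{(i)}] If \(c_k\) agrees as a function on \(S\) with a polynomial of degree less than \(k\), then \(\codim S\ge\sigma_k-3n/2\).
\item[\textup{(ii)}] If \(c_k\) restricts to the zero polynomial on \(S\) and \(2k\ge n+3\), then \(\codim S\ge\sigma_k\).
\end{enumerate}
\end{theorem}

At \(k=n\) the value \(\sigma_n=n\) is Dieudonn\'e's bound for spaces of singular matrices \cite{Dieudonne}. Atkinson obtained the bound \(\sigma_k\) over sufficiently large fields when all of \(c_k,\dots,c_n\) vanish \cite{Atkinson}, extending Gerstenhaber's theorem on nilpotent spaces \cite{Gerstenhaber}. Our proof passes to a subspace stable under triangular conjugation, as Draisma, Kraft and Kuttler did for nilpotent spaces \cite{DKK}. To cover small finite fields, we first replace the hypothesis on values by a closed condition modulo a Frobenius power.

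Theorem~\ref{thm:main} makes essential use of the lower coefficients. If only the determinant is required, the constant \(1/3\) can be improved.

\begin{theorem}[The determinant]\label{thm:det}
Let \(n\ge2\) and \(h=\lceil n/2\rceil\). Over every commutative ring, \(\det X\) has a homogeneous program of size at most
\[
 \frac{nh(h+1)}2+\frac{h(h-1)(4h+1)}6=\frac{5}{24}\,n^3+O(n^2).
\]
\end{theorem}

The best earlier bound known to us is \((n^3-n)/3\) \cite{IL,Ikenmeyer}. The construction combines the classical identity \(\Pf(X\T JX)=\det X\) with a recursion for Pfaffians of the kind used by Mahajan, Subramanya and Vinay \cite{MSV} and by Rote \cite{Rote}. That recursion removes two indices at each stage, and the saving outweighs the cost of the quadratic entries of \(X\T JX\).

Sections~\ref{sec:borel} and~\ref{sec:space} prove Theorem~\ref{thm:space}. Section~\ref{sec:programs} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:pf} proves Theorem~\ref{thm:det}. We do not obtain a cubic lower bound for the determinant alone, or for programs of unrestricted formal degree. These problems are recorded in Section~\ref{sec:apps}.

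\section{Polynomial functions and triangular conjugation}\label{sec:borel}
Let \(K\) be an algebraic closure of \(\F\). Let \(Q\) be either \(\infty\) or, in positive characteristic, a power of the characteristic greater than one. A form on a \(K\)-vector space with coordinates \(z_1,\dots,z_s\) is \emph{\(Q\)-null} if every monomial whose exponents are all less than \(Q\) has coefficient zero. For \(Q=\infty\) this says that the form is zero. For finite \(Q\) it says that the form lies in \((z_1^Q,\dots,z_s^Q)\). This ideal contains the \(Q\)th power of every linear form, so the notion does not depend on the coordinates. In every case, a \(Q\)-null form has no squarefree monomial.

\begin{lemma}\label{lem:function}
Put \(Q=|\F|\) if \(\F\) is finite and \(Q=\infty\) otherwise. If a form \(g\) of degree \(k\) agrees on \(\F^s\) with a polynomial \(g'\) of degree less than \(k\), then \(g\) is \(Q\)-null.
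\end{lemma}
\begin{proof}
Over an infinite field \(g=g'\), and so \(g=0\). Over a finite field, repeatedly replace \(z_i^Q\) by \(z_i\) in \(g-g'\). The result has all exponents less than \(Q\) and vanishes on \(\F^s\), so it is the zero polynomial. Each replacement lowers the degree of the monomial concerned. Hence a monomial of degree \(k\) with all exponents less than \(Q\) has the same coefficient in the result as in \(g\).
\end{proof}

We use Borel's fixed point theorem: a connected solvable linear algebraic group over \(K\), acting on a nonempty complete variety, has a fixed point \cite[Theorem~10.4]{Borel}. Call a subspace of \(\M_n(K)\) \emph{stable} if it is preserved under conjugation by every invertible upper triangular matrix.

\begin{lemma}\label{lem:borel}
If \(c_k\) is \(Q\)-null on some \(s\)-dimensional subspace of \(\M_n(K)\), then it is \(Q\)-null on a stable subspace of dimension \(s\).
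\end{lemma}
\begin{proof}
Let \(Z\) be the set of \(s\)-dimensional subspaces on which \(c_k\) is \(Q\)-null. On a standard affine chart of the Grassmannian, a subspace has a basis \(A_1,\dots,A_s\) depending polynomially on the point of the chart. There \(Z\) is defined by the vanishing of certain coefficients of \(c_k(z_1A_1+\dots+z_sA_s)\). Thus \(Z\) is closed, and hence complete. It is preserved by conjugation because \(c_k\) is. Apply Borel's theorem to the upper triangular group.
\end{proof}

Let \(W\) be stable. Under diagonal conjugation the matrix units \(E_{ij}\) with \(i\ne j\) have distinct nontrivial characters. Therefore
\begin{equation}\label{eq:weights}
 W=W_0\oplus\bigoplus_{(i,j)\in\Gamma}KE_{ij},
\end{equation}
where \(W_0\) consists of diagonal matrices and \(\Gamma\) is a set of off-diagonal positions. Partition \(\{1,\dots,n\}\) into intervals, called \emph{blocks}, by placing \(i\) and \(i+1\) together exactly when \((i+1,i)\in\Gamma\). An \emph{\(\ell\)-cycle}, for \(\ell\ge2\), is a set of positions \((i_1,i_2),(i_2,i_3),\dots,(i_\ell,i_1)\) with distinct indices \(i_1,\dots,i_\ell\).

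\begin{lemma}\label{lem:blocks}
If \((i,j)\in\Gamma\) and \(i>j\), then \(i\) and \(j\) lie in the same block. For a block of size \(m\) and every \(2\le\ell\le m\), the set \(\Gamma\) contains an \(\ell\)-cycle with indices in that block.
\end{lemma}
\begin{proof}
For \(a<b\), conjugation by \(I+E_{ab}\) sends \(E_{ij}\) to
\[
 E_{ij}+\delta_{bi}E_{aj}-\delta_{ja}E_{ib}-\delta_{bi}\delta_{ja}E_{ab}.
\]
By \eqref{eq:weights}, a position \((i,j)\in\Gamma\) therefore forces
\begin{enumerate}
\item[(a)] \((a,j)\in\Gamma\) for \(a<i\) and \(a\ne j\);
\item[(b)] \((i,b)\in\Gamma\) for \(b>j\) and \(b\ne i\);
\item[(c)] \((j,i)\in\Gamma\) if \(i>j\).
\end{enumerate}
If \(j<a\le i\), then (a) gives \((a,j)\in\Gamma\) and (b) gives \((a,a-1)\in\Gamma\). This proves the first assertion.

Now let \(a\) be the first index of a block of size \(m\ge\ell\). By (c) we have \((a,a+1)\in\Gamma\), and then \((a,a+\ell-1)\in\Gamma\) by (b). This position forms an \(\ell\)-cycle with the positions \((i+1,i)\), \(a\le i<a+\ell-1\).
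\end{proof}

\section{Spaces with one vanishing coefficient}\label{sec:space}
For a stable space \(W\), let \(L\) be the number of positions in \(\Gamma\) below the diagonal. Let \(m_1\ge\dots\ge m_r\) be the block sizes that exceed one, and let \(M\) be their sum. By \eqref{eq:weights} and Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:dim}
 \dim W\le\binom n2+L+\dim W_0,
 \qquad L\le\sum_{i=1}^r\binom{m_i}2\le\binom M2 .
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Let \(k\ge2\), and suppose that \(c_k\) is \(Q\)-null on the stable space \(W\). Then either \(M<k\), or \(k\) is odd and every block has size at most two.
\end{proposition}
\begin{proof}
As coordinates on \(W\) take the entries \(x_{ij}\) with \((i,j)\in\Gamma\), together with coordinates on \(W_0\). Suppose that \(\Gamma\) contains cycles on disjoint sets of indices, of total length \(k\). They define a permutation of a \(k\)-element set without fixed points. Its term in \(c_k\) is a squarefree monomial in off-diagonal coordinates, with coefficient \(\pm1\). No other term of \(c_k\) contributes to this monomial on \(W\), since the diagonal entries are linear forms in the coordinates of \(W_0\). This is impossible for a \(Q\)-null form. By Lemma~\ref{lem:blocks}, there is consequently no expression
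\begin{equation}\label{eq:sum}
 k=\ell_1+\dots+\ell_r,\qquad \ell_i\in\{0\}\cup\{2,\dots,m_i\}.
\end{equation}

If \(m_1\ge3\), every integer in \([2,M]\) has this form. Indeed, the first block gives \([2,m_1]\). If the blocks used so far give \([2,M']\) with \(M'\ge3\), then a further block of size \(m\) gives \([4,M'+m]\) as well. If all \(m_i\) equal two, every even integer in \([2,M]\) has the form \eqref{eq:sum}. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Extend scalars to \(K\). In (i) take \(Q\) as in Lemma~\ref{lem:function}, and in (ii) take \(Q=\infty\). Lemma~\ref{lem:borel} gives a stable space \(W\) with \(\dim W=\dim S\) on which \(c_k\) is \(Q\)-null. Since \(n^2-\sigma_k=\binom n2+\binom k2\), inequality \eqref{eq:dim} becomes
\begin{equation}\label{eq:codim}
 \codim S\ge\sigma_k-\Bigl(L+\dim W_0-\binom k2\Bigr).
\end{equation}
Proposition~\ref{prop:dichotomy} gives \(L\le\binom{k-1}2\) or \(L\le n/2\). As \(\dim W_0\le n\), this proves (i).

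In (ii) we have \(k\le n\le2k-3\), so \(k\ge3\). We must show that \(L+\dim W_0\le\binom k2\). Since \(\binom k2-\binom{k-2}2=2k-3\ge n\), this holds whenever \(L\le\binom{k-2}2\). The latter inequality is satisfied in each of the following cases.
\begin{itemize}
\item If \(M\le k-2\), it follows from \eqref{eq:dim}.
\item If \(M=k-1\) and \(r\ge2\), then \(k\ge5\) and \(L\le1+\binom{k-3}2\le\binom{k-2}2\).
\item If \(M\ge k\), then \(k\) is odd and all \(m_i\) equal two. Hence \(k+1\le M\le2k-3\), which gives \(k\ge5\) and \(L=M/2\le k-2\le\binom{k-2}2\).
\end{itemize}

There remains a single block \(B\) of size \(k-1\), all other blocks being singletons. Let \(z=(z_1,\dots,z_s)\) be the diagonal entries outside \(B\), viewed as linear forms on \(W_0\). Here \(s=n-k+1\le k-2\). Write \(\varepsilon_j\) for the \(j\)th elementary symmetric polynomial. For \(1\le j\le s\), choose a \((k-j)\)-cycle of \(\Gamma\) in \(B\), and let \(y\) be the list of the \(j-1\) diagonal entries of \(B\) that it avoids. Regard the restriction of \(c_k\) as a polynomial in the off-diagonal coordinates. Up to sign, the coefficient of the monomial of this cycle is
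\[
 \varepsilon_j(z,y)=\varepsilon_j(z)+\sum_{i=1}^{j-1}\varepsilon_i(z)\,\varepsilon_{j-i}(y),
\]
and it must vanish. Induction on \(j\) gives \(\varepsilon_1(z)=\dots=\varepsilon_s(z)=0\), and hence \(z=0\). Thus \(\dim W_0\le k-1\), and \(L+\dim W_0\le\binom{k-1}2+k-1=\binom k2\).
\end{proof}

\begin{example}\label{ex:sharp}
Let \(S_k\) be spanned by the strictly upper triangular matrices and the full leading block of size \(k-1\). On this space \(\det(I+tX)\) has degree less than \(k\) in \(t\). So \(c_k\) vanishes on \(S_k\), and \(\codim S_k=\sigma_k\).

Part (ii) can fail when \(n\ge2k\). Over \(\C\), let \(\zeta\) be a primitive \((k+1)\)st root of unity, and adjoin to \(S_k\) the matrix \(\diag(0_{k-1},1,\zeta,\dots,\zeta^k,0,\dots,0)\). If its coefficient is \(z\), then \(\det(I+tX)\) is multiplied by \(1-(-tz)^{k+1}\), and \(c_k\) still vanishes.

An error term linear in \(n\) is needed in (i). For even \(n\), take the block upper triangular matrices with traceless \(2\times2\) diagonal blocks. On this space \(c_k=0\) for every odd \(k\), and its codimension is \(\binom n2=\sigma_3-n+3\).
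\end{example}

\section{From matrix spaces to branching programs}\label{sec:programs}
\subsection{The lower bound}
\begin{lemma}\label{lem:last}
Let \(o\) be an output of a program and let \(k\ge2\). Suppose that exactly \(w\) inner vertices \(v\) satisfy \(k-1\le e(v)\le e(o)-1\). Then there is a linear subspace of \(\M_n(\F)\), of codimension at most \(w\), on which \(f_o\) restricts to a polynomial of degree less than \(k\).
\end{lemma}
\begin{proof}
Write each label as the sum of a constant and a linear form, and expand the product along every path from the source to \(o\). Group the resulting terms by the tail \(v\) of the last edge at which the linear part was chosen. This gives
\[
 f_o=\gamma+\sum_v f_v\lambda_v,\qquad\gamma\in\F.
\]
Here \(\lambda_v\) is the sum, over all paths of positive length from \(v\) to \(o\), of the linear part of the first label times the constant parts of the other labels. In particular it is a linear form. If \(\lambda_v\ne0\), then some path from \(v\) to \(o\) begins with a nonconstant label. So \(v\) is not an output and \(e(v)\le e(o)-1\). If also \(e(v)\ge k-1\ge1\), then \(v\) is not the source, and it is one of the \(w\) vertices in the statement.

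Restrict to the common kernel of the forms \(\lambda_v\) attached to these \(w\) vertices. Every surviving term has \(\deg f_v\le e(v)\le k-2\), and hence degree at most \(k-1\).
\end{proof}

\subsection{The upper bound}
The next proposition is due to Ikenmeyer \cite{Ikenmeyer}. We include a short derivation, which also prepares for Section~\ref{sec:pf}.

\begin{proposition}\label{prop:upper}
There is a homogeneous program for \(c_1,\dots,c_d\) whose inner vertices lie in layers \(1,\dots,d-1\), with at most \(\sigma_{k+1}\) of them in layer \(k\).
\end{proposition}
\begin{proof}
Let \(X_m\) be the leading \(m\times m\) submatrix of \(X\). Write the last column of the adjugate of \(I+tX_m\) as \(\sum_{k=0}^{m-1}g^{m,k}t^k\), and put \(g^{m,m}=0\). Then \(g^{m,0}\) is the last coordinate vector \(\mathbf e_m\). For \(1\le k\le m\),
\[
 g^{m,k}+X_mg^{m,k-1}=c_k(X_m)\,\mathbf e_m,\qquad g^{m,k}_m=c_k(X_{m-1}).
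\]
Read off the first \(m-1\) coordinates, and telescope the last one using \(c_k(X_{k-1})=0\). We obtain
\begin{equation}\label{eq:recursion}
 g^{m,k}_i=-\sum_{j=1}^m x_{ij}\,g^{m,k-1}_j\quad(i<m),\qquad
 c_k(X_m)=\sum_{r=k}^m\sum_{j=1}^r x_{rj}\,g^{r,k-1}_j .
\end{equation}
In layer \(k\), for \(1\le k<d\), place a vertex for each \(g^{m,k}_i\) with \(k<m\le n\) and \(1\le i\le m\). Their number is \(\sum_{m=k+1}^nm=\sigma_{k+1}\). By \eqref{eq:recursion}, these polynomials and the output \(c_k(X)\) are combinations of the polynomials \(g_j^{r,k-1}\) in the preceding layer, with linear forms as coefficients. The same holds for the output \(c_d(X)\). The constants \(g_j^{r,0}\) are supplied by the source. Finally, omit edges with zero label and vertices not reachable from the source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix \(2\le k\le d\). Apply Lemma~\ref{lem:last} to \(o_k\), and then Theorem~\ref{thm:space}(i) to the resulting subspace. At least \(\sigma_k-3n/2\) inner vertices have formal degree in \([k-1,\,k-1+\Delta]\). A given vertex is counted for at most \(\Delta+1\) values of \(k\). The size \(s\) therefore satisfies
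\[
 (\Delta+1)s\ge U(n,d)-\tfrac32n(d-1).
\]
The sequence \(\sigma_k\) decreases, so
\[
 \frac{U(n,d)}{d-1}\ge\frac{U(n,n)}{n-1}=\frac{n(n+1)}3 .
\]
Hence \(\tfrac32n(d-1)\le\frac9{2(n+1)}U(n,d)\le\frac5nU(n,d)\), which proves the first assertion. A homogeneous program computes the polynomial \(c_k\) in layer \(k\), so it satisfies the hypothesis with \(\Delta=0\). Proposition~\ref{prop:upper} gives the upper bound.
\end{proof}

\begin{corollary}\label{cor:layers}
If \(k\le n\le 2k-3\), every homogeneous program computing \(c_k\) has at least \(\sigma_k\) inner vertices in layer \(k-1\). In this range the layers of Proposition~\ref{prop:upper} cannot be reduced by even one vertex.
\end{corollary}
\begin{proof}
On the subspace given by Lemma~\ref{lem:last}, the form \(c_k\) has degree less than \(k\), so it is the zero polynomial. Apply Theorem~\ref{thm:space}(ii).
\end{proof}

\section{A Pfaffian program for the determinant}\label{sec:pf}
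It suffices to prove Theorem~\ref{thm:det} over \(\Z\). Let \(J_{2r}\) be the block diagonal matrix with \(r\) blocks \(\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\), so that \(\Pf J_{2r}=1\). We use two classical identities; see \cite{Knuth,Rote} for background. The first is \(\Pf(Y\T J_{2r}Y)=\det Y\). For the second, let \(B\) be alternating of size \(2r\), and let \(B^{(j)}\) be obtained by deleting rows and columns \(j\) and \(2r\). Then
\begin{equation}\label{eq:expansion}
 \sum_{j=1}^{2r-1}(-1)^{j+1}\Pf B^{(j)}\cdot B_{ji}=
 \begin{cases}\Pf B,&i=2r,\\0,&i<2r.\end{cases}
\end{equation}
For \(i=2r\) this is expansion along the last column. For \(i<2r\) it is the same expansion for the alternating matrix in which the last row and column repeat the \(i\)th, whose Pfaffian is zero.

Put \(h=\lceil n/2\rceil\) and \(J=J_{2h}\). Let \(Y=X\) for even \(n\), and \(Y=\diag(X,1)\) for odd \(n\). Denote the columns of \(Y\) by \(y_1,\dots,y_{2h}\), and write \(\omega(a,b)=a\T Jb\). For \(1\le r\le h\), define
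\[
 B_r=J_{2r}+t\bigl(\omega(y_i,y_j)\bigr)_{1\le i,j\le2r},\qquad
 \Pf B_r=\sum_{k=0}^rp_{r,k}t^k .
\]
Set \(p_{0,0}=1\), and \(p_{r,k}=0\) for \(k>r\). By the first identity, \(p_{h,h}=\det X\). Define polynomials \(u_j^{r,k}\) and vectors \(w^{r,k}\), for \(1\le j<2r\) and \(0\le k<r\), by
\begin{equation}\label{eq:w}
 (-1)^{j+1}\Pf B_r^{(j)}=\sum_{k=0}^{r-1}u_j^{r,k}t^k,\qquad
 w^{r,k}=\sum_{j=1}^{2r-1}u_j^{r,k}y_j .
\end{equation}
Write \(i'=i+1\) for odd \(i\), and \(i'=i-1\) for even \(i\).

\begin{lemma}\label{lem:pf}
We have \(w^{r,0}=y_{2r-1}\) and \(\det X=\omega(w^{h,h-1},y_{2h})\). For \(1\le k<r\le h\),
\begin{align}
 u^{r,k}_{i'}&=(-1)^{i+1}\omega(w^{r,k-1},y_i)\qquad(1\le i\le2r-2),\label{eq:u1}\\
 u^{r,k}_{2r-1}&=\sum_{s=k}^{r-1}\omega(w^{s,k-1},y_{2s}).\label{eq:u2}
\end{align}
\end{lemma}
\begin{proof}
Since \(B_r^{(2r-1)}=B_{r-1}\), we have \(u_{2r-1}^{r,k}=p_{r-1,k}\). The only nonzero entry in column \(i\) of \(J_{2r}\) is \((-1)^i\), in row \(i'\). Apply \eqref{eq:expansion} to \(B_r\) and compare coefficients of \(t^k\).

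For \(i\le2r-2\) and \(k=0\), we obtain \(u_{i'}^{r,0}=0\). As \(p_{r-1,0}=1\), this gives \(w^{r,0}=y_{2r-1}\). For \(i\le2r-2\) and \(k\ge1\), we obtain \eqref{eq:u1}. For \(i=2r\) and \(1\le k\le r\), we obtain
\[
 p_{r,k}=p_{r-1,k}+\omega(w^{r,k-1},y_{2r}).
\]
Telescoping from \(p_{k-1,k}=0\) gives \eqref{eq:u2}. The case \(r=k=h\) is the formula for \(\det X\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Only columns \(y_j\) with \(j\le2h-1\le n\) occur in \eqref{eq:w}, \eqref{eq:u1} and \eqref{eq:u2}. They are columns of \(X\), with a zero appended when \(n\) is odd. In particular only the first \(n\) coordinates of \(w^{r,k}\) can be nonzero.

In layer \(2k+1\), for \(0\le k<h\), place these \(n\) coordinates of \(w^{r,k}\) for every \(r\) with \(k<r\le h\). In layer \(2k\), for \(1\le k<h\), place the \(2r-1\) polynomials \(u_j^{r,k}\) for every \(r\) with \(k<r\le h\). By Lemma~\ref{lem:pf}, layer one consists of entries of \(X\). Formula \eqref{eq:w} computes each later odd layer from its predecessor, and \eqref{eq:u1} and \eqref{eq:u2} do so for each even layer. All labels are linear forms.

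If \(n\) is even, one further layer computes \(\det X=\omega(w^{h,h-1},y_n)\). If \(n\) is odd, then \(y_{2h}\) is the last coordinate vector and \(\omega(w^{h,h-1},y_{2h})=w_n^{h,h-1}\). This vertex lies in the last layer and serves as the output. After omitting unreachable vertices, the size in either case is at most
\[
 \sum_{r=1}^h\bigl(nr+(r-1)(2r-1)\bigr)
 =\frac{nh(h+1)}2+\frac{h(h-1)(4h+1)}6 .\qedhere
\]
\end{proof}

\section{Applications and open questions}\label{sec:apps}
\subsection{Width for a single coefficient}
The \emph{width} of a homogeneous program is the largest number of inner vertices in one layer. By Lemma~\ref{lem:last} and Theorem~\ref{thm:space}(i), a homogeneous program for the single coefficient \(c_d\) has width at least \(\sigma_d-3n/2\). Proposition~\ref{prop:upper} gives width at most \(\sigma_2=\binom{n+1}2-1\). For \(2\le d=o(n)\), the least width is therefore \((1/2+o(1))n^2\) over every field.

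\subsection{Regular determinantal expressions}
An expression of a form as the determinant of a matrix of affine linear polynomials is \emph{regular} if the constant part of the matrix has corank one. Ikenmeyer and Landsberg obtained such an expression for \(\det X\) of order \((n^3-n)/3+1\) \cite{IL}. Theorem~\ref{thm:det} lowers this to \(5n^3/24+O(n^2)\) by the usual conversion. Let \(N\) be the matrix of labels between inner vertices, \(a\) the row of labels leaving the source, and \(b\) the column of labels entering the output. In a topological order \(N\) is strictly upper triangular, so
\[
 \det\begin{pmatrix}0&-a\\ b&I-N\end{pmatrix}=a(I-N)^{-1}b=\det X .
\]
The constant part of the displayed matrix is \(\diag(0,I)\).

\subsection{Open questions}
\begin{enumerate}
\item \emph{The determinant alone.} Does every homogeneous program for \(\det X\) have \(\Omega(n^3)\) vertices? Corollary~\ref{cor:layers} controls only its last inner layer. By Theorem~\ref{thm:det}, the constant in such a bound cannot exceed \(5/24\).
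\item \emph{Unrestricted formal degree.} Theorem~\ref{thm:main} gives a superquadratic bound for \(c_1,\dots,c_n\) whenever \(\Delta=o(n)\). Can cancellation among terms of higher degree yield a program of subcubic size?
\item \emph{The second-order term.} For \(2k\le n+2\), what is the largest dimension of a matrix space on which \(c_k\) vanishes? Can the larger spaces in Example~\ref{ex:sharp} be used to shrink the early layers of Proposition~\ref{prop:upper}?
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Atkinson} M. D. Atkinson, Spaces of matrices with several zero eigenvalues, \emph{Bull. London Math. Soc.} \textbf{12} (1980), 89--95.
\bibitem{Berkowitz} S. J. Berkowitz, On computing the determinant in small parallel time using a small number of processors, \emph{Inform. Process. Lett.} \textbf{18} (1984), 147--150.
\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, New York, 1991.
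\bibitem{CKSV} P. Chatterjee, M. Kumar, A. She and B. L. Volk, Quadratic lower bounds for algebraic branching programs and formulas, \emph{Comput. Complexity} \textbf{31} (2022), article 8.
\bibitem{Dieudonne} J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables, \emph{Arch. Math.} \textbf{1} (1949), 282--287.
\bibitem{DKK} J. Draisma, H. Kraft and J. Kuttler, Nilpotent subspaces of maximal dimension in semi-simple Lie algebras, \emph{Compos. Math.} \textbf{142} (2006), 464--476.
\bibitem{Gerstenhaber} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices, I, \emph{Amer. J. Math.} \textbf{80} (1958), 614--622.
\bibitem{GGIL} F. Gesmundo, P. Ghosal, C. Ikenmeyer and V. Lysikov, Degree-restricted strength decompositions and algebraic branching programs, in \emph{FSTTCS 2022}, LIPIcs 250, 2022.
\bibitem{Ikenmeyer} C. Ikenmeyer, On the gradient of the coefficient of the characteristic polynomial, arXiv preprint, 2025.
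\bibitem{IL} C. Ikenmeyer and J. M. Landsberg, On the complexity of the permanent in various computational models, \emph{J. Pure Appl. Algebra} \textbf{221} (2017), 2911--2927.
\bibitem{Knuth} D. E. Knuth, Overlapping Pfaffians, \emph{Electron. J. Combin.} \textbf{3} (1996), no.~2, R5.
\bibitem{Kumar} M. Kumar, A quadratic lower bound for homogeneous algebraic branching programs, \emph{Comput. Complexity} \textbf{28} (2019), 409--435.
\bibitem{MSV} M. Mahajan, P. R. Subramanya and V. Vinay, The combinatorial approach yields an NC algorithm for computing Pfaffians, \emph{Discrete Appl. Math.} \textbf{143} (2004), 1--16.
\bibitem{MV} M. Mahajan and V. Vinay, Determinant: combinatorics, algorithms, and complexity, \emph{Chicago J. Theoret. Comput. Sci.} (1997), article 5.
\bibitem{Rote} G. Rote, Division-free algorithms for the determinant and the Pfaffian: algebraic and combinatorial approaches, in \emph{Computational Discrete Mathematics}, Lecture Notes in Computer Science 2122, Springer, Berlin, 2001, 119--135.
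\end{thebibliography}
\end{document}
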